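\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\tl}{\vartriangleleft}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Accessible countable and Suslinean sets]{Planar embeddings of chainable continua with accessible countable and Suslinean sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54C25, 54F15, 54F50, 37B45}
\keywords{planar embeddings, accessible points, chainable continuum, Suslinean continuum, inverse limit space}

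\begin{abstract}
We prove that for every chainable continuum $X$ and every countable set $Z\subset X$ there is a thin planar embedding of $X$ in which all points of $Z$ are accessible. This answers a question of Anu\v si\'c and Hoehn. Countability can be replaced by the weaker condition that every family of pairwise disjoint non-degenerate subcontinua of $X$ meeting $Z$ is countable. Apart from exceptional points which we call isolated ends, this condition is also necessary. In particular, if $f$ is a piecewise monotone, post-critically finite interval surjection, then a subset of $\underleftarrow{\lim}(I,f)$ can be made accessible if and only if it meets only countably many arc components.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following extension of the Nadler--Quinn problem.

\medskip
{\bf Problem} (Anu\v si\'c and Hoehn \cite[Section 1]{AH}){\bf .} Let $Z$ be a finite or countably infinite subset of a chainable continuum $X$. Can $X$ be embedded in the plane so that every point of $Z$ is accessible?
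\medskip

A point $x$ of a continuum $X\subset\R^2$ is {\em accessible} if some arc in $\R^2$ meets $X$ exactly in $x$. We say that $Z\subset X$ {\em can be made accessible} if there is one planar embedding of $X$ in which all points of $Z$ are accessible. An embedding is {\em thin} if its image can be covered by chains of connected open subsets of the plane of arbitrarily small mesh.

Every chainable continuum is planar by a theorem of Bing \cite{Bing}, and the case of a single point is the problem of Nadler and Quinn from 1972 \cite{Nad72}. Anu\v si\'c, Bruin and \v Cin\v c \cite{ABC} solved it for points whose coordinates avoid the zigzags of the bonding maps. Anu\v si\'c \cite{An} then obtained a thin embedding making any given point of $\underleftarrow{\lim}(I,f)$ accessible, provided that $f$ is piecewise monotone, post-critically finite and locally eventually onto. Ammerlaan, Anu\v si\'c and Hoehn settled the one-point problem in full in \cite{AAH3}, building on \cite{AAH1,AAH2}. Less is known about larger sets. Minc and Transue \cite{MT} proved that all of $X$ can be made accessible if and only if $X$ is {\em Suslinean}, that is, contains no uncountable family of pairwise disjoint non-degenerate subcontinua. Anu\v si\'c and Hoehn \cite{AH} gave a sufficient condition on the bonding maps for a countable set to be made accessible, and deduced that any countably many composants of a Knaster continuum can be made accessible. To our knowledge the Problem has remained open, even for finite sets.

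We answer it affirmatively and go beyond countable sets. Call $Z$ {\em Suslinean in $X$} if every family of pairwise disjoint non-degenerate subcontinua of $X$, each of which meets $Z$, is countable. Our main result, Theorem~\ref{thm:main}, is the following.

\begin{quote}
{\em If $X$ is a chainable continuum and $Z$ is Suslinean in $X$, then $X$ has a thin planar embedding in which every point of $Z$ is accessible.}
\end{quote}

Countable sets are Suslinean in $X$, and so are countable unions of arc components and of Suslinean subcontinua. The theorem therefore contains the one-point theorems of \cite{An,AAH3}, the embedding theorem of \cite{MT}, and the result of \cite{AH} on Knaster continua. Its proof uses none of them.

The hypothesis is close to necessary. If $Z$ can be made accessible, then it becomes Suslinean in $X$ once its {\em isolated ends} are removed (Theorem~\ref{thm:converse}). This gives a necessary and sufficient condition for every set with countably many isolated ends. In particular it determines all sets which can be made accessible in the continua studied in \cite{An} (Corollary~\ref{cor:pcf}). We do not obtain a characterization for arbitrary sets of isolated ends; see Remark~\ref{rem:gap}.

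Let us describe the proof. As in \cite{An} and \cite{AAH1,AAH2,AAH3}, we factor the maps which approximate $X$ and regroup the factors. The obstruction to be removed is a {\em reversal}: two subcontinua, both meeting a given finite set, whose images lie in the wrong order. This is a many-point version of the negative radial departures of \cite{AAH1}, and it plays the role of the non-removable visors of \cite{AH}. In Section~\ref{sec:plane} we show that an interval map without reversals can be realized in the plane with the marked points exposed. The main new idea is in Section~\ref{sec:remove}. A map $X\to I$ has many approximate lifts through one fixed interval map, and the pointwise {\em maximum} of sufficiently many of these lifts has no reversals. The embedding is constructed in Section~\ref{sec:main}, and Section~\ref{sec:converse} contains the converse.

\section{Preliminaries}

A {\em map} is a continuous function, $I=[0,1]$, and $\R^2$ carries the maximum norm. A {\em chain} is a finite sequence of open sets, called {\em links}, in which two links intersect exactly when their indices differ by at most one. Its {\em mesh} is the largest diameter of a link. A continuum is {\em chainable} if it has chain covers of arbitrarily small mesh. Throughout, $X$ is a non-degenerate chainable continuum with metric $d$; the degenerate case of our results is trivial. For the standard facts about continua used below see \cite{Nad}.

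For every $\eps>0$ there is a map $p$ of $X$ onto $I$ whose fibres have diameter less than $\eps$. By compactness there is then $\gamma>0$ such that $|p(x)-p(x')|\le\gamma$ implies $d(x,x')<\eps$. Fix onto maps $p_j\colon X\to I$, $j\in\N$, with fibres of diameter less than $1/j$, and fix a free ultrafilter $\U$ on $\N$. A statement holds for {\em almost every} $j$ if it holds on a member of $\U$. Define
\[
x\prec x'\quad\Longleftrightarrow\quad p_j(x)<p_j(x')\text{ for almost every }j.
\]
This is a linear order on $X$. Orders of this kind are studied by Marciszewski, \'Scis{\l}owska and Vejnar in \cite{MSV}. An inequality between sets will mean the inequality between all their elements.

{\em Every subcontinuum $K$ of $X$ is convex with respect to $\prec$.} Indeed, if $x\notin K$, then $p_j(x)$ is outside the interval $p_j(K)$ for large $j$. It is on the same side for almost every $j$, so $x\prec K$ or $K\prec x$.

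Let $A,B$ be convex subsets of a linearly ordered set, neither containing the other. Take $a\in A\setminus B$ and $b\in B\setminus A$. If $a\prec b$, then convexity gives $A\setminus B\prec B$ and $A\prec B\setminus A$, and we write $A\tl B$. Otherwise $B\tl A$. We use this notation for subcontinua of $X$ and for compact intervals in $\R$, possibly degenerate. For intervals, $A\tl B$ means that $\min A<\min B$ and $\max A<\max B$.

\begin{lemma}\label{lem:limit}
Let $z,z'\in X$. For almost every $j$, let $A_j\tl B_j$ be compact intervals in $I$ with $p_j(z)\in A_j$ and $p_j(z')\in B_j$. Let $A$ and $B$ be the limits along $\U$, in the Hausdorff metric, of $p_j^{-1}(A_j)$ and $p_j^{-1}(B_j)$. Then $A\ni z$ and $B\ni z'$ are continua. If neither contains the other, then $A\tl B$.
\end{lemma}
\begin{proof}
Clearly $z\in A$. Suppose that $A$ is the union of two non-empty compact sets at distance $3\eta>0$. For almost every $j$ we have $1/j<\eta$, and $p_j^{-1}(A_j)$ is the union of two non-empty compact sets at distance at least $\eta$. Their images under $p_j$ are disjoint and cover the interval $A_j$, which is impossible. So $A$ is a continuum, and the same applies to $B$.

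Let $a\in A\setminus B$ and $b\in B\setminus A$, and take $\eta>0$ with $d(a,B),d(b,A)>3\eta$. The sets $A_j'=A_j\cup p_j(A)$ and $B_j'=B_j\cup p_j(B)$ are intervals. For almost every $j$, their preimages under $p_j$ lie within distance $\eta$ of $A$ and of $B$ respectively, and there are $a_j\in p_j^{-1}(A_j)$ and $b_j\in p_j^{-1}(B_j)$ with $d(a,a_j),d(b,b_j)<\eta$. Hence
\[
p_j(a),\,p_j(a_j)\in A_j'\setminus B_j',\qquad p_j(b),\,p_j(b_j)\in B_j'\setminus A_j'.
\]
From $A_j\tl B_j$ we get $p_j(a_j)<p_j(b_j)$. Thus $A_j'\tl B_j'$, and so $p_j(a)<p_j(b)$. It follows that $a\prec b$.
\end{proof}

We also use the classical relative distance on $X$,
\[
\rho(x,x')=\inf\{\diam K: K\text{ is a subcontinuum of }X\text{ containing }x\text{ and }x'\}.
\]
It is a metric, and $\rho\ge d$.

\begin{lemma}\label{lem:separable}
A set $Z$ is Suslinean in $X$ if and only if $(Z,\rho)$ is separable.
\end{lemma}
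\begin{proof}
If $(Z,\rho)$ is not separable, there are $\eps>0$ and uncountably many points of $Z$ at mutual $\rho$-distance at least $\eps$. Each lies in a non-degenerate subcontinuum of diameter less than $\eps/2$, and these subcontinua are pairwise disjoint.

Conversely, suppose that $(Z,\rho)$ is separable and that uncountably many pairwise disjoint non-degenerate subcontinua meet $Z$. We may assume that their diameters all exceed some $\eps>0$. By separability, three of them meet the same $\rho$-ball of radius $\eps/2$. Hence these three meet one subcontinuum $C$ with $\diam C<\eps$. Being disjoint and convex, they can be labelled so that $K_1\prec K_2\prec K_3$. Convexity of $C$ gives $K_2\subset C$, a contradiction.
\end{proof}

\begin{remark}\label{rem:examples}
Points are Suslinean in $X$, and the property is preserved by subsets and countable unions. A Suslinean subcontinuum $K$ is Suslinean in $X$. Indeed, $K$ is chainable, so by Lemma~\ref{lem:separable} it is separable in its own relative distance, which is at least $\rho$.

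Every arc component of $X$ is Suslinean in $X$ as well. Since all subarcs are convex, an arc with endpoints $x\prec y$ equals the order interval between them. So, for fixed $x$, the arcs from $x$ to points $y\succ x$ form a nested family. Either this family has a largest member, or any countable subfamily which is dense in the Hausdorff metric has the same union. The same holds for $y\prec x$. Thus a non-degenerate arc component is a countable union of arcs.
\end{remark}

\section{Planar embeddings and reversals}\label{sec:plane}

\begin{definition}
Let $Y$ be either $X$ or a compact interval. Let $F\subset Y$ be finite, $g\colon Y\to\R$ a map, and $\delta>0$. A {\em $\delta$-reversal of $g$ at $F$} is a pair $A\tl B$ of subcontinua of $Y$, possibly degenerate, both meeting $F$, such that
\[
\min g(A)>\min g(B)+\delta\quad\text{and}\quad\max g(A)>\max g(B)+\delta .
\]
\end{definition}

\begin{example}
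Minc's map $f_M$, studied in \cite{An}, takes the values $0,1,\frac13,\frac23,0,1$ at $0,\frac13,\frac49,\frac59,\frac23,1$ and is linear in between. It sends $[\frac13,\frac12]$ onto $[\frac13,1]$, and $[\frac12,\frac23]$ onto $[0,\frac23]$. So the zigzag around $\frac12$ gives a $\delta$-reversal at $\{\frac12\}$ for every $\delta<\frac13$.
\end{example}

The next lemma is proved by moving several points along an interval while keeping their images in order. Scheduling arguments of this kind appear in the work of Brightwell and Winkler on the worm order \cite{BW}.

\begin{lemma}\label{lem:height}
Let $J$ be a non-degenerate compact interval, let $F\subset J$ have $k\ge1$ points, and let $g\colon J\to\R$ be piecewise linear with no $\delta$-reversal at $F$. Then there is a map $h\colon J\to[0,\infty)$ with finite level sets such that $h^{-1}(0)=F$ and
\[
g(x)\le g(x')+2k\delta\quad\text{whenever }x<x'\text{ and }h(x)=h(x').
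\]
\end{lemma}
\begin{proof}
Call the closures of the components of $J\setminus F$ {\em pieces}. For each piece and each of its endpoints which belongs to $F$, place a {\em walker} at that endpoint. It will move monotonically towards the other endpoint of the piece. Two walkers on the same piece are {\em partners}. Number the walkers $1,2,\ldots$ from left to right, first by piece and then by position in the piece. There are at most $2k$ of them. Let $m_i\in F$ be the starting point of walker $i$, and put $g_i=g+i\delta$. In this proof $[a,b]$ denotes the interval with endpoints $a$ and $b$, in either order.

For $x\neq m_i$ in the piece of walker $i$, let $x^-$ be the point of $[m_i,x]$ nearest to $m_i$ at which $g$ attains either its minimum or its maximum over $[m_i,x]$. Then $x^-\ne x$, and $x^-$ is $m_i$ or a break point of $g$. Starting at the far endpoint of the piece and iterating $x\mapsto x^-$, we therefore arrive at $m_i$ in finitely many steps. The points visited are the {\em stops} of walker $i$. Suppose that the walker stands at a stop $x_i$, and let $A_i$ be the interval from $m_i$ to its next stop. By construction $g(x_i)$ is an endpoint of $g(A_i)$. Call the walker {\em low} if $g(x_i)=\min g(A_i)$, and {\em high} otherwise.

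In each unit of time, one walker will move to its next stop while the others wait. If it reaches its partner on the way or at that stop, the move ends there and both retire; such a move also lasts one unit of time. A walker without a partner retires at the far endpoint of its piece. Walkers which have not retired are {\em active}. We choose the moves so that at all times the positions satisfy
\begin{equation}\label{eq:order}
g_i(x_i)\le g_{i'}(x_{i'})\quad\text{for all active }i<i'.
\end{equation}
This holds initially: for $i<i'$ either $m_i=m_{i'}$, or $\{m_i\}\tl\{m_{i'}\}$ and this pair is not a $\delta$-reversal.

At an integer time, call an active walker $i$ {\em free} if $g_l(x_l)\le\min g_i(A_i)$ for all active $l<i$, and $\max g_i(A_i)\le g_l(x_l)$ for all active $l>i$. Moving a free walker preserves \eqref{eq:order} throughout the move.

{\bf Claim.} If \eqref{eq:order} holds and some walker is active, then some walker is free.

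Suppose not. By \eqref{eq:order}, every low walker $i$ then has a next active walker $i'>i$, and $\max g_i(A_i)>g_{i'}(x_{i'})$. Similarly every high walker $i'$ has a previous active walker $i<i'$, and $\min g_{i'}(A_{i'})<g_i(x_i)$. So the first active walker is low and the last is high. Choose consecutive active walkers $i<i'$ with $i$ low and $i'$ high. Then
\begin{align*}
\max g_i(A_i)&>g_{i'}(x_{i'})=\max g_{i'}(A_{i'}),\\
\min g_i(A_i)&=g_i(x_i)>\min g_{i'}(A_{i'}).
\end{align*}
Thus the minimum and maximum of $g(A_i)$ exceed those of $g(A_{i'})$ by more than $\delta$. In particular neither of $A_i,A_{i'}$ contains the other. Our numbering gives $\min A_i\le\min A_{i'}$, so $A_i\tl A_{i'}$. This is a $\delta$-reversal at $F$, and the Claim follows.

There are finitely many stops, so every walker $i$ retires at some time $T_i>0$. Let $u_i\colon[0,T_i]\to J$ be its position. It is continuous and monotone, and by \eqref{eq:order}
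\[
g(u_i(\tau))\le g(u_{i'}(\tau))+(2k-1)\delta\quad\text{for }i<i',\ \tau\le\min(T_i,T_{i'}).
\]
Let $\ell_i$ be the affine function on $[0,T_i]$ which starts at $m_i$ and ends at the midpoint of the piece if $i$ has a partner, and at the far endpoint otherwise. Put $v_i=(1-\kappa)u_i+\kappa\ell_i$, where $\kappa\in(0,1)$ is so small that $|g\circ v_i-g\circ u_i|\le\delta/2$ for all $i$. Each $v_i$ is strictly monotone. The ranges of the $v_i$ cover $J$ from left to right. They overlap only in points of $F$, at time $0$, and in the common final points of partners, at their common retirement time. Hence $h(v_i(\tau))=\tau$ defines a map on $J$, and it has the required properties.
\end{proof}

The following proposition is our counterpart of the half-plane embedding lemmas of \cite{AAH1,AH}.

\begin{proposition}\label{prop:plane}
Let $J,F,k,g,\delta$ be as in Lemma~\ref{lem:height}. Let $\zeta\colon F\to\R$ be strictly increasing, with $|\zeta-g|\le\delta$ on $F$. Then there is a homeomorphism $G$ of $\R^2$ such that
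\begin{enumerate}
\item $\|G(x,0)-(g(x),0)\|<3k\delta$ for all $x\in J$,
\item $G(m,y)=(\zeta(m),y)$ for all $m\in F$ and $y\le0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $h$ from Lemma~\ref{lem:height} and rescale it so that $h\le\delta$. For every $w\ge0$ there is an increasing homeomorphism $\psi_w$ of $\R$ with $|\psi_w-g|<3k\delta$ on $h^{-1}(w)$. For $w=0$ take an extension of $\zeta$. For $w>0$, the function
\[
x\mapsto\max\{g(x'):x'\in h^{-1}(w),\ x'\le x\}
\]
on the finite set $h^{-1}(w)$ is non-decreasing and within $2k\delta$ of $g$. Perturb it to be strictly increasing, and extend it.

By compactness, $|\psi_w-g|<3k\delta$ holds on $h^{-1}(V_w)$ for some open neighbourhood $V_w$ of $w$ in $\R$. We may take $V_0\supset(-\infty,0]$, and $V_w\subset(0,\infty)$ for $w>0$. Let $(\lambda_w)$ be a locally finite partition of unity on $\R$ subordinate to $(V_w)$, and put
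\[
\varphi(x,y)=\sum_w\lambda_w(y)\psi_w(x).
\]
Each $\varphi(\cdot,y)$ is an increasing homeomorphism of $\R$, equal to $\psi_0$ if $y\le0$. Moreover $|\varphi(x,h(x))-g(x)|<3k\delta$ for $x\in J$. Extend $h$ continuously to $\R$ and define
\[
G(x,y)=\bigl(\varphi(x,y+h(x)),\ y+h(x)\bigr).
\]
This is a continuous bijection of $\R^2$, hence a homeomorphism, and it satisfies (1) and (2).
\end{proof}

\section{Removing reversals}\label{sec:remove}

Let $M\in\N$. A map $w\colon[a,b]\to[0,M]$, $a<b$, is a {\em walk} if $[a,b]$ has a finite partition into intervals each of which is mapped affinely onto an interval $[l,l+1]$ with $l$ an integer. It is a {\em unit walk} if its domain is $[0,L]$ with $L\in\N$, and the partition points are the integers.

The first lemma says that every walk factors through a short one. It serves the same purpose as the contour factors of \cite{AAH1}, but it respects both endpoints of the domain.

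\begin{lemma}\label{lem:walk}
Every walk $w\colon[a,b]\to[0,M]$ can be written as $t\circ r$, where $t\colon[0,L]\to[0,M]$ is a unit walk with $1\le L\le2M^2$, and $r\colon[a,b]\to[0,L]$ is a map with $r(a)=0$ and $r(b)=L$.
\end{lemma}
\begin{proof}
Without the upper bound on $L$, a reparametrization gives such a factorization. Choose one with $L$ minimal. Let $l_1,\ldots,l_n\in\{1,\ldots,M\}$ be the lengths of the consecutive maximal intervals of monotonicity of $t$.

Suppose that $l_{i-1}\ge l_i\le l_{i+1}$ for some $1<i<n$, and let $[c,c+l]$ be the $i$th interval. Then $t(c-x)=t(c+x)=t(c+2l-x)$ for $0\le x\le l$. Define a unit walk $t'$ on $[0,L-2l]$, and a map $r'\colon[0,L]\to[0,L-2l]$, by
\[
t'(x)=\begin{cases}t(x),&x\le c,\\ t(x+2l),&x\ge c,\end{cases}
\qquad
r'(x)=\begin{cases}x,&x\le c,\\ 2c-x,&c\le x\le c+l,\\ x-2l,&x\ge c+l.\end{cases}
\]
Then $t=t'\circ r'$, so $w=t'\circ(r'\circ r)$ contradicts minimality.

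Consequently $l_1,\ldots,l_n$ consists of a strictly increasing sequence followed by a strictly decreasing one. Thus $n\le2M$ and $L\le2M^2$.
\end{proof}

The second lemma is the key to the proof. Note that the sequence in it is not assumed to converge uniformly.

\begin{lemma}\label{lem:max}
Let $F\subset X$ be finite, and let $s_1\le s_2\le\cdots$ be maps $X\to[0,L]$ which all agree on $F$. Assume that for every $z\in F$ and every $x\succ z$ there is $N$ with $s_N(x)\ge s_N(z)$. Then for every $\delta>0$ and all sufficiently large $N$, the map $s_N$ has no $\delta$-reversal at $F$.
\end{lemma}
\begin{proof}
Suppose that $s_N$ has a $\delta$-reversal $A_N\tl B_N$ at $F$ for all $N$ in an infinite set $S$. There are integer multiples $c_0,c_1$ of $\delta$ in $[0,L]$ with
\begin{equation}\label{eq:levels}
\begin{aligned}
\min s_N(B_N)&\le c_0<\min s_N(A_N),\\
\max s_N(B_N)&\le c_1<\max s_N(A_N).
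\end{aligned}
\end{equation}
After shrinking $S$ we may assume that $c_0,c_1$ do not depend on $N\in S$, that there are fixed $z,z'\in F$ with $z\in A_N$ and $z'\in B_N$, and that $B_N$ converges along $S$ to a continuum $B\ni z'$.

If $N\le N'\in S$, then $s_N\le s_{N'}$, so $\min s_N(B_{N'})\le c_0$ and $\max s_N(B_{N'})\le c_1$. Letting $N'\to\infty$ gives
\[
\min s_N(B)\le c_0\quad\text{and}\quad\max s_N(B)\le c_1\qquad\text{for every }N.
\]
The sets $\{x\in B:s_N(x)\le c_0\}$ are non-empty, compact and decreasing. So there is $x\in B$ with $s_N(x)\le c_0$ for every $N$. The common value of the $s_N$ at $z$ exceeds $c_0$, and therefore our assumption forces $x\prec z$.

Fix $N\in S$ and take $y\in A_N$ with $s_N(y)>c_1$. By \eqref{eq:levels} we have $x\notin A_N$. Since $x\prec z\in A_N$ and $A_N$ is convex, $x\prec y$. Also $y\in A_N\setminus B_N$ and $A_N\tl B_N$, so $y\prec z'$. Thus $y$ lies between the points $x$ and $z'$ of $B$, and hence $y\in B$. This contradicts $\max s_N(B)\le c_1$.
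\end{proof}

We now combine the two lemmas. It is essential below that $J$ and $g$ are chosen before $\delta'$.

\begin{proposition}\label{prop:step}
Let $F\subset F'$ be finite subsets of $X$, let $s\colon X\to\R$ be a map with no $\delta$-reversal at $F$, and let $\eps>0$. Then there are a non-degenerate compact interval $J$, a piecewise linear map $g\colon J\to\R$, and a strictly increasing function $z\mapsto z^*$ from $(F',\prec)$ to $J$, with the following properties.
\begin{enumerate}
\item The map $g$ has no $3\delta$-reversal at $F^*=\{z^*:z\in F\}$.
\item For every $\delta'>0$ there is a map $s'\colon X\to J$ such that
\begin{enumerate}
\item $s'(z)=z^*$ for $z\in F'$, and $s'$ has no $\delta'$-reversal at $F'$,
\item $|g\circ s'-s|<\delta$,
\item $|s'(x)-s'(x')|\le1$ implies $d(x,x')<\eps$.
\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
Decrease $\eps$ so that $d(x,x')<\eps$ implies $|s(x)-s(x')|<\delta$. By rescaling a map with small fibres, choose $M\in\N$ and an onto map $q\colon X\to[0,M]$ such that
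\begin{equation}\label{eq:q}
|q(x)-q(x')|\le5\ \Longrightarrow\ d(x,x')<\eps .
\end{equation}
For each integer $l\in[0,M]$ let $\bar s(l)$ be the value of $s$ at some point of $q^{-1}(l)$, and extend $\bar s$ to $[0,M]$ by linear interpolation. By \eqref{eq:q}, for $y\in[0,M]$ and $x\in X$,
\begin{equation}\label{eq:sbar}
|y-q(x)|<2\ \Longrightarrow\ |\bar s(y)-s(x)|<\delta .
\end{equation}

{\bf Step 1: lifts of $q$ through one walk.} For large $j$, the image under $q$ of each fibre of $p_j$ has diameter less than $1/2$. By compactness, $I$ has a partition, with $p_j(F')$ among its partition points, such that $\diam q(p_j^{-1}(E))<1/2$ for each of its closed intervals $E$. At each partition point $a$, let $w_j(a)$ be an integer nearest to some value of $q$ on $p_j^{-1}(a)$. If $a$ is an endpoint of $E$ and $p_j(x)\in E$, then $|w_j(a)-q(x)|<1$. So the values at consecutive partition points differ by at most $1$. Where they are equal, insert the midpoint and give it a neighbouring integer value in $[0,M]$. Linear interpolation now yields a walk $w_j\colon I\to[0,M]$ with $|w_j\circ p_j-q|<2$.

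Cut $I$ at the points of $p_j(F')$, apply Lemma~\ref{lem:walk} to each of the resulting intervals, and concatenate. We obtain $w_j=t_j\circ r_j$, where $t_j$ is a unit walk on $[0,L_j]$ and $1\le L_j\le2M^2(|F'|+1)$. The map $r_j$ is strictly increasing and integer-valued on $p_j(F')$, and
\begin{equation}\label{eq:sides}
r_j([0,m])=[0,r_j(m)],\quad r_j([m,1])=[r_j(m),L_j]\qquad\text{for }m\in p_j(F').
\end{equation}
There are only finitely many possibilities for $L_j$, $t_j$ and $r_j\circ p_j|_{F'}$. So there is $S\in\U$ such that for $j\in S$ they equal fixed $L$, $t$ and $z\mapsto z^*$, and $p_j$ is strictly increasing on $(F',\prec)$. Then $z\mapsto z^*$ is strictly increasing. Put
\[
J=[0,L],\qquad g=\bar s\circ t,\qquad\sigma_j=r_j\circ p_j\colon X\to J\quad(j\in S).
\]
For $j\in S$ we have $|t\circ\sigma_j-q|<2$, and hence $|g\circ\sigma_j-s|<\delta$ by \eqref{eq:sbar}.

{\bf Step 2: proof of (2).} Let $s_N$ be the pointwise maximum of the first $N$ of the maps $\sigma_j$, $j\in S$. This is an increasing sequence of maps with $s_N(z)=z^*$ for $z\in F'$. If $x\succ z\in F'$, then $p_j(x)>p_j(z)$ for some $j\in S$, and so $\sigma_j(x)\ge z^*$ by \eqref{eq:sides}. By Lemma~\ref{lem:max}, the map $s'=s_N$ satisfies (a) for large $N$.

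At every point $s'$ agrees with one of the $\sigma_j$, so $|t\circ s'-q|<2$. Now (b) follows from \eqref{eq:sbar}. Since $t$ is $1$-Lipschitz, (c) follows from \eqref{eq:q}.

{\bf Step 3: proof of (1).} Suppose that $A^*\tl B^*$ is a $3\delta$-reversal of $g$, with $z_1^*\in A^*$ and $z_2^*\in B^*$ for some $z_1,z_2\in F$. Let $j\in S$. Move left from $p_j(z_1)$ until $r_j$ first equals $\min A^*$, and right until it first equals $\max A^*$. By \eqref{eq:sides} this gives an interval $A_j\ni p_j(z_1)$ with $r_j(A_j)=A^*$. In the same way we get $B_j\ni p_j(z_2)$ with $r_j(B_j)=B^*$.

Neither of $A_j,B_j$ contains the other, because this is true of their images. Take $a\in A_j$ with $r_j(a)=\min A^*$. Since $\min A^*<\min B^*\le z_2^*$, we have $a\notin B_j$, and $a<p_j(z_2)$ by \eqref{eq:sides}. Therefore $A_j\tl B_j$.

Let $A\ni z_1$ and $B\ni z_2$ be the continua from Lemma~\ref{lem:limit}. We have $\sigma_j(p_j^{-1}(A_j))=A^*$ and $|g\circ\sigma_j-s|<\delta$. In the limit, the minimum and maximum of $s(A)$ differ from those of $g(A^*)$ by at most $\delta$. The same holds for $B$ and $B^*$. Hence
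\[
\min s(A)>\min s(B)+\delta,\qquad\max s(A)>\max s(B)+\delta .
\]
In particular neither of $A,B$ contains the other, and Lemma~\ref{lem:limit} gives $A\tl B$. So $s$ has a $\delta$-reversal at $F$, a contradiction.
\end{proof}

\section{Embeddings with an accessible Suslinean set}\label{sec:main}

We obtain the embedding as a rapidly converging limit, in the manner of Anderson and Choquet \cite{AC}.

\begin{theorem}\label{thm:main}
Let $X$ be a chainable continuum and let $Z$ be Suslinean in $X$. Then there is a thin embedding $\nu\colon X\to\R^2$ such that every point of $\nu(Z)$ is an accessible point of $\nu(X)$.
\end{theorem}
\begin{proof}
We may assume that $Z\ne\emptyset$. By Lemma~\ref{lem:separable} there is a $\rho$-dense subset $D=\{z_1,z_2,\ldots\}$ of $Z$, listed with repetitions if it is finite. Put $F_n=\{z_1,\ldots,z_n\}$.

{\bf Step 1: the approximations.} We construct compact intervals $J_n$, homeomorphisms $H_n$ of $\R^2$, positive numbers $\eta_n\le1/(2n)$, $\beta_n$, $\delta_n$ with $\beta_{n+1}\le\beta_n/2$, and maps $s_n\colon X\to J_n$. Write $\nu_n(x)=H_n(s_n(x),0)$. We require the following, where $u\in J_n\times\{0\}$ and $v\in\R^2$ are arbitrary.
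\begin{enumerate}
\item[(i)] If $\|v-u\|\le\eta_n$, then $\|H_n(v)-H_n(u)\|<1/n$.
\item[(ii)] If $\|H_n(v)-H_n(u)\|\le2\beta_n$, then $\|v-u\|<\eta_n$.
\item[(iii)] If $\|v-u\|<10n\delta_n$, then $\|H_n(v)-H_n(u)\|<\beta_n$.
\item[(iv)] The map $s_n$ is strictly increasing on $F_n$ and has no $\delta_n$-reversal at $F_n$. If $|s_n(x)-s_n(x')|\le1$, then $d(x,x')<1/n$.
\item[(v)] $\|\nu_{n+1}-\nu_n\|<\beta_n$.
\item[(vi)] $H_{n+1}(s_{n+1}(z),y)=H_n(s_n(z),y)$ for $z\in F_n$ and $y\le0$.
\end{enumerate}
Once $J_n$ and $H_n$ are known, compactness lets us choose $\eta_n$, $\beta_n$ and $\delta_n$, in this order, so that (i)--(iii) hold.

To begin, apply Proposition~\ref{prop:step} with $s=0$, $F=\emptyset$, $F'=F_1$ and $\delta=\eps=1$. Let $J_1$ be the resulting interval and $H_1$ the identity. Choose $\eta_1,\beta_1,\delta_1$, and let $s_1$ be the map $s'$ obtained for $\delta'=\delta_1$.

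Suppose that stage $n$ is complete. Apply Proposition~\ref{prop:step} with $s=s_n$, $\delta=\delta_n$, $F=F_n$, $F'=F_{n+1}$ and $\eps=1/(n+1)$. We get $J_{n+1}=J$, a map $g$ with no $3\delta_n$-reversal at $F_n^*$, and the function $z\mapsto z^*$. The function $\zeta(z^*)=s_n(z)$ is strictly increasing on $F_n^*$. By (2)(a) and (2)(b) of that proposition, it is within $\delta_n$ of $g$. Proposition~\ref{prop:plane}, applied with $3\delta_n$ in place of $\delta$, gives a homeomorphism $G$ with
\begin{align*}
\|G(x,0)-(g(x),0)\|&<9n\delta_n&&(x\in J_{n+1}),\\
G(z^*,y)&=(s_n(z),y)&&(z\in F_n,\ y\le0).
\end{align*}
Put $H_{n+1}=H_n\circ G$ and choose $\eta_{n+1},\beta_{n+1},\delta_{n+1}$. Only now let $s_{n+1}$ be the map $s'$ obtained for $\delta'=\delta_{n+1}$. Then (iv) holds for $n+1$, and (vi) holds. For $x\in X$ we have
\[
\|G(s_{n+1}(x),0)-(s_n(x),0)\|<9n\delta_n+\delta_n\le10n\delta_n,
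\]
so (v) follows from (iii). This completes the induction.

{\bf Step 2: the limit is a thin embedding.} By (v), the maps $\nu_n$ converge uniformly to a map $\nu$ with $\|\nu-\nu_n\|\le2\beta_n$. By (ii),
\begin{equation}\label{eq:close}
\|H_n^{-1}(\nu(x))-(s_n(x),0)\|<\eta_n\qquad(x\in X),
\end{equation}
and then $\|\nu-\nu_n\|<1/n$ by (i). If $\nu(x)=\nu(x')$, then \eqref{eq:close} gives $|s_n(x)-s_n(x')|<2\eta_n\le1$ for every $n$, so $x=x'$ by (iv). Thus $\nu$ is an embedding.

Let $Q_n$ be the open $\eta_n$-neighbourhood of $J_n\times\{0\}$. It is an open rectangle, and $\nu(X)\subset H_n(Q_n)$ by \eqref{eq:close}. Write $Q_n$ as the union of a chain of open rectangles of height $2\eta_n$ and width less than $\eta_n$. By (i), their images under $H_n$ form a chain of open discs of mesh at most $2/n$ covering $\nu(X)$. Links which miss $\nu(X)$ occur only at the two ends and may be discarded. So $\nu$ is thin.

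{\bf Step 3: access to $D$.} For $z\in D$ and $y\ge0$ put
\[
R_z(y)=H_n(s_n(z),-y),
\]
where $n$ is any index with $z\in F_n$. By (vi) this does not depend on $n$, and so $R_z(0)=\nu(z)$. If $y>0$, we can take $n$ with $\eta_n\le y$, and then $R_z(y)\notin H_n(Q_n)$. Hence the ray $R_z$ meets $\nu(X)$ only in its endpoint $\nu(z)$.

{\bf Step 4: access to $Z$.} Let $x\in Z$. Choose points $a_i\in D$ and subcontinua $K_i$ containing $a_i$ and $x$, with $\diam K_i\to0$. Choose $n_1<n_2<\cdots$ with $a_i,a_{i+1}\in F_{n_i}$. Let $E_i$ be the interval with endpoints $s_{n_i}(a_i)$ and $s_{n_i}(a_{i+1})$, and put
\[
P_i=H_{n_i}(E_i\times\{-\eta_{n_i}\}).
\]
This is a path from $R_{a_i}(\eta_{n_i})$ to $R_{a_{i+1}}(\eta_{n_i})$. It misses $H_{n_i}(Q_{n_i})$, and hence misses $\nu(X)$. Since $K_i\cup K_{i+1}$ is connected, $E_i\subset s_{n_i}(K_i\cup K_{i+1})$. By (i) and $\|\nu-\nu_{n_i}\|<1/n_i$, the path $P_i$ lies within $2/n_i$ of $\nu(K_i\cup K_{i+1})$.

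Join the end of $P_i$ to the beginning of $P_{i+1}$ along the ray $R_{a_{i+1}}$. The connecting path misses $\nu(X)$ by Step 3, and lies within $1/n_i$ of $\nu(a_{i+1})$ by (i). The infinite concatenation is therefore a path in $\R^2\setminus\nu(X)$ which converges to $\nu(x)$. Together with its limit point it contains an arc meeting $\nu(X)$ exactly in $\nu(x)$.
\end{proof}

By Remark~\ref{rem:examples} we obtain the answer to the Problem.

\begin{corollary}\label{cor:countable}
Every countable subset of a chainable continuum can be made accessible in a thin embedding. The same holds for the union of countably many arc components and countably many Suslinean subcontinua.
\end{corollary}

\section{The converse and post-critically finite bonding maps}\label{sec:converse}

\begin{definition}
A point $z\in Z\subset X$ is an {\em isolated end of $Z$} if there is $\eps>0$ such that the subcontinua of $X$ which contain $z$ and have diameter less than $\eps$ are linearly ordered by inclusion and contain no other point of $Z$.
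\end{definition}

An interior point of an arc in $X$ is never an isolated end of $Z$. Neither is a point of a non-degenerate continuum contained in $Z$.

We use two classical theorems. A continuum is {\em triodic} if it contains three continua whose pairwise intersections all equal one continuum, which is a proper subset of each of the three. Moore \cite{Moore} proved that every family of pairwise disjoint triodic continua in the plane is countable. By Lindel\"of's theorem (see \cite[Chapter 2]{Pom}), if $\Phi$ maps the unit disc conformally onto a domain, then every boundary point which can be reached by an arc from that domain is a radial limit of $\Phi$.

\begin{theorem}\label{thm:converse}
Let $X$ be a chainable continuum, let $Z\subset X$, and let $E$ be the set of isolated ends of $Z$. If $Z$ can be made accessible, by an embedding which need not be thin, then $Z\setminus E$ is Suslinean in $X$.
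\end{theorem}
\begin{proof}
Identify $X$ with its image in the plane. A chainable continuum does not separate the sphere, so there is a conformal map $\Phi$ of the unit disc onto the complement of $X$ in the sphere, with $\Phi(0)=\infty$. For $z\in Z$ choose $\theta$ with $\Phi(re^{i\theta})\to z$ as $r\to1$, and put
\[
T_z=\{z\}\cup\{\Phi(re^{i\theta}):1/2\le r<1\}.
\]
The arcs $T_z$ are pairwise disjoint, and $T_z\cap X=\{z\}$. For a subcontinuum $K$ of $X$ put $K^+=K\cup\bigcup_{z\in K\cap Z}T_z$. If $K$ and $K'$ are disjoint, so are $K^+$ and $K'^+$.

We claim that for every $z\in Z\setminus E$ and $\eps>0$ there is a subcontinuum $K\ni z$ with $\diam K<\eps$ such that $K^+$ contains a triodic continuum.

{\bf Case 1.} There are subcontinua $A,B\ni z$ of diameter less than $\eps/2$, neither containing the other. Chainable continua are hereditarily unicoherent, so $C=A\cap B$ is a continuum. Take $K=A\cup B$. The three continua $A$, $B$ and $C\cup T_z$ prove the claim.

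{\bf Case 2.} There are no such $A,B$. Since $z\notin E$, there are arbitrarily small subcontinua containing $z$ and another point of $Z$. The union of two suitable ones is a subcontinuum $K$ with $\diam K<\eps$ which contains three distinct points $z,z',z''$ of $Z$. The three continua $K\cup T_z$, $K\cup T_{z'}$ and $K\cup T_{z''}$ prove the claim.

If $Z\setminus E$ is not Suslinean in $X$, then by Lemma~\ref{lem:separable} it contains uncountably many points at mutual $\rho$-distance at least $2\eps$, for some $\eps>0$. The continua $K$ which the claim provides for these points are pairwise disjoint. This contradicts Moore's theorem.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:converse} together give the following.

\begin{corollary}\label{cor:iff}
Let $X$ be a chainable continuum, and let $Z\subset X$ have at most countably many isolated ends. The following are equivalent:
\begin{enumerate}
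\item $Z$ can be made accessible,
\item $Z$ can be made accessible in a thin embedding,
\item $Z$ is Suslinean in $X$.
\end{enumerate}
\end{corollary}

For $Z=X$ this is the theorem of Minc and Transue \cite{MT}. We next show that the cardinality in Corollary~\ref{cor:countable} is optimal for every continuum not covered by their theorem.

\begin{corollary}
If a chainable continuum $X$ is not Suslinean, then the least cardinality of a subset of $X$ which cannot be made accessible is $\aleph_1$.
\end{corollary}
\begin{proof}
Countable sets can be made accessible. Take $\aleph_1$ pairwise disjoint non-degenerate subcontinua, and let $Z$ consist of three points from each. If $Z$ could be made accessible, the construction in Case 2 above would give uncountably many pairwise disjoint triodic continua in the plane.
\end{proof}

We return to the continua considered in \cite{An}. A map $f\colon I\to I$ is {\em piecewise monotone} if there are $0=c_0<\cdots<c_{m+1}=1$ such that $f$ is strictly monotone on each $[c_i,c_{i+1}]$. It is {\em post-critically finite} if these points can be chosen to have finite forward orbits. Put
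\[
X_f=\underleftarrow{\lim}(I,f)=\{(x_0,x_1,\ldots)\in I^\infty: f(x_{i+1})=x_i\text{ for all }i\ge0\}.
\]

\begin{corollary}\label{cor:pcf}
Let $f\colon I\to I$ be onto, piecewise monotone and post-critically finite. A set $Z\subset X_f$ can be made accessible if and only if it meets at most countably many arc components of $X_f$. In that case the embedding can be chosen thin.
\end{corollary}
\begin{proof}
Sufficiency follows from Corollary~\ref{cor:countable}. For necessity, let $P$ be the union of the forward orbits of $c_0,\ldots,c_{m+1}$, including these points. It is finite and $f(P)\subset P$. At most $|P|$ points of $X_f$ have all their coordinates in $P$. Let $x$ be any other point, with $x_n\notin P$, and let $V_0$ be a closed interval which misses $P$ and contains $x_n$ in its interior. Inductively, let $V_{i+1}$ be the component of $f^{-1}(V_i)$ containing $x_{n+i+1}$. It misses $P$, so $f$ maps it homeomorphically onto $V_i$. Hence
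\[
\{\xi\in X_f:\xi_{n+i}\in V_i\text{ for all }i\ge0\}
\]
is an arc which has $x$ as an interior point.

Thus all but finitely many points of $X_f$ are interior points of arcs, and $Z$ has only finitely many isolated ends. If $Z$ meets uncountably many arc components, then it meets uncountably many pairwise disjoint arcs. By Corollary~\ref{cor:iff} it cannot be made accessible.
\end{proof}

\begin{remark}\label{rem:gap}
Our results do not decide the case in which $Z\setminus E$ is Suslinean in $X$ but the set $E$ of isolated ends is not. Both outcomes occur there.

Let $C$ be the middle-third Cantor set. Let $X\subset\R^2$ consist of $C\times I$ and the segments from $(a,1)$ to $(b,0)$, one for each gap $(a,b)$ of $C$. This continuum is chainable. The set $Z=C\times\{1\}$ is accessible from above and is not Suslinean in $X$. All but countably many of its points are isolated ends.

On the other hand, let $Z$ consist of one point from each composant of the pseudo-arc. Every point of $Z$ is an isolated end. Mazurkiewicz \cite{Maz} proved that in an indecomposable plane continuum the union of the composants containing accessible points is of the first category. So $Z$ cannot be made accessible.

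We do not know an intrinsic condition which separates these two kinds of sets in general.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAH1} A.~Ammerlaan, A.~Anu\v si\'c, L.~C.~Hoehn, {\em Radial departures and plane embeddings of arc-like continua}, arXiv:2306.15191.

\bibitem{AAH2} A.~Ammerlaan, A.~Anu\v si\'c, L.~C.~Hoehn, {\em The Nadler-Quinn problem for simplicial inverse systems}, arXiv:2311.14128.

\bibitem{AAH3} A.~Ammerlaan, A.~Anu\v si\'c, L.~C.~Hoehn, {\em The Nadler-Quinn problem on accessible points of arc-like continua}, arXiv:2407.09677.

\bibitem{AC} R.~D.~Anderson, G.~Choquet, {\em A plane continuum no two of whose nondegenerate subcontinua are homeomorphic: an application of inverse limits}, Proc. Amer. Math. Soc. {\bf 10} (1959), 347--353.

\bibitem{An} A.~Anu\v si\'c, {\em Planar embeddings of Minc's continuum and generalizations}, arXiv:2010.02969.

\bibitem{ABC} A.~Anu\v si\'c, H.~Bruin, J.~\v Cin\v c, {\em Planar embeddings of chainable continua}, arXiv:1806.05225.

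\bibitem{AH} A.~Anu\v si\'c, L.~C.~Hoehn, {\em Accessibility of countable sets in plane embeddings of arc-like continua}, arXiv:2407.16792.

\bibitem{Bing} R.~H.~Bing, {\em Snake-like continua}, Duke Math. J. {\bf 18} (1951), 653--663.

\bibitem{BW} G.~Brightwell, P.~Winkler, {\em Submodular percolation}, SIAM J. Discrete Math. {\bf 23} (2009), 1149--1178.

\bibitem{MSV} W.~Marciszewski, J.~\'Scis{\l}owska, B.~Vejnar, {\em Linear orders on chainable continua}, arXiv:2510.14577.

\bibitem{Maz} S.~Mazurkiewicz, {\em Sur les points accessibles des continus ind\'ecomposables}, Fund. Math. {\bf 14} (1929), 107--115.

\bibitem{MT} P.~Minc, W.~R.~R.~Transue, {\em Accessible points of hereditarily decomposable chainable continua}, Trans. Amer. Math. Soc. {\bf 332} (1992), 711--727.

\bibitem{Moore} R.~L.~Moore, {\em Concerning triodic continua in the plane}, Fund. Math. {\bf 13} (1929), 261--263.

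\bibitem{Nad72} S.~B.~Nadler, Jr., {\em Some results and problems about embedding certain compactifications}, Proceedings of the University of Oklahoma Topology Conference, 1972, 222--233.

\bibitem{Nad} S.~B.~Nadler, Jr., {\em Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{Pom} Ch.~Pommerenke, {\em Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
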